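\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, url}
\usepackage{hyperref}

\title[Matrix actions preserve continued fraction normality]{A short proof that integer matrix actions preserve normality for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
A theorem of Vandehey states that $(ax+b)/(cx+d)$ is continued fraction normal whenever $x$ is continued fraction normal and $a,b,c,d$ are integers with $ad-bc\neq 0$. We give a short, self-contained proof. It uses only the basic properties of convergents and the fact that almost every number is continued fraction normal.
\end{abstract}

\maketitle

\section{Introduction}

A real number is normal to base $10$ if each block of $k$ digits occurs in its decimal expansion with limiting frequency $10^{-k}$. Wall \cite{Wall} showed that this property survives the addition of a rational number and multiplication by a non-zero rational number. Building on a question of Mend\`es France, Bugeaud \cite[Problem 10.56]{Bugeaud} asked whether rational multiplication behaves equally well for continued fractions. Vandehey \cite{Vandehey} proved that it does, and that so does every non-constant linear fractional transformation with integer coefficients.

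To state his result, let $\Omega$ be the set of irrational numbers in $(0,1)$. Each $x\in\Omega$ has a unique expansion
\[
x=\cfrac{1}{a_1(x)+\cfrac{1}{a_2(x)+\dots}}
\]
with positive integer digits $a_i(x)$, and the Gauss map $Tx=1/x-\lfloor 1/x\rfloor$ deletes the first digit. For a string $s=[c_1,\dots,c_k]$ of positive integers, the cylinder $C_s$ consists of the $x\in\Omega$ whose digits begin with $s$. Let $\mu$ be the Gauss measure on $\Omega$, which has density $1/((1+t)\log 2)$. We call $x\in\Omega$ \emph{CF-normal} if
\[
\lim_{N\to\infty}\frac{\#\{0\le n<N: T^nx\in C_s\}}{N}=\mu(C_s)
\]
for every string $s$. A real number is CF-normal if it is irrational and its fractional part is CF-normal. Matrices act on numbers by
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}x=\frac{\alpha x+\beta}{\gamma x+\delta}.
\]

\begin{thm}[Vandehey]\label{thm:main}
If $x\in\mathbb{R}$ is CF-normal and $M$ is a $2\times2$ integer matrix with $\det M\neq0$, then $Mx$ is CF-normal.
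\end{thm}

The only earlier proof we know of is the one in \cite{Vandehey}. It converts the digits of $x$ into those of $Mx$ by a finite-state procedure, in the spirit of Raney \cite{Raney} and of Liardet and Stambul \cite{LS}. It then builds an ergodic invariant measure for a skew product over each transitive component of the set of states, and counts the input strings that trigger a given output string. The proof below needs none of these steps. It never computes a digit of $Mx$, and it involves no dynamical system other than $T$.

\subsection{The idea and outline of the proof}

Consider first a standard argument for division by $3$ in base $10$. The fractional part of $10^nx/3$ is one of the three numbers $(\{10^nx\}+j)/3$, $j=0,1,2$. There is no need to find out which. If $x$ is normal, allowing all three already shows that $10^nx/3$ falls in an interval $I$ modulo $1$ with upper frequency at most $3|I|$. By the criterion of Pyatetski\u\i-Shapiro \cite{PS}, an upper bound that is off by a constant factor is enough for normality.

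We treat $y=Mx$ in the same way. In Section \ref{sec:tails} we show that every tail of $y$ has the form
\[
T^my=B(T^nx),
\]
where $B$ lies in a fixed finite set of matrices, $n$ grows at most linearly in $m$, and each $n$ is used a bounded number of times. The index $n$ is found by matching convergent denominators of $x$ and $y$ of about the same size. It follows that sums of non-negative functions along the orbit of $y$ are bounded by sums along the orbit of $x$. Section \ref{sec:functions} evaluates the latter sums, and Section \ref{sec:proof} completes the proof.

Several ingredients have precedents. A finite set of matrices linking the expansions of $x$ and $Mx$ is central to \cite{Raney,LS,Vandehey}, where it arises as the set of states of an algorithm. Carrying good rational approximations through $M$ is the classical way to show that $M$ preserves boundedness of the digits; see Lagarias and Shallit \cite{LagariasShallit}. The averaging in Section \ref{sec:proof} is adapted from the usual proof of the Pyatetski\u\i-Shapiro criterion \cite{MS,AM}. Vandehey also uses that criterion, but applies it to his skew product, and his proof, like ours, ends with the fact that matrix actions respect null sets. The simplification here comes from applying the averaging directly to the orbit of $Mx$, which Lemma \ref{lem:compare} makes possible.

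\subsection{Notations and definitions}

From now on a \emph{matrix} is a $2\times 2$ integer matrix with non-zero determinant. A matrix acts as a homeomorphism of $\mathbb{R}\setminus\mathbb{Q}$, and its adjugate acts as the inverse map. Both maps are smooth away from a pole, so they send Lebesgue null sets to null sets.

For $x\in\Omega$, let $p_n/q_n=p_n(x)/q_n(x)$ be the convergents of $x$, starting from $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$, and put
\[
P_n(x)=\begin{pmatrix}p_{n-1}&p_n\\ q_{n-1}&q_n\end{pmatrix}.
\]
We use the following textbook facts \cite[Chapter 3]{EW}, valid for all $n\ge0$:
\begin{gather}
x=P_n(x)(T^nx),\qquad \det P_n(x)=\pm1, \label{eq:tail}\\
|q_{n-1}x-p_{n-1}|\le 1/q_{n}, \label{eq:approx}\\
0\le p_n\le q_n\le q_{n+1},\qquad q_{n+2}\ge 2q_n. \label{eq:growth}
\end{gather}
We also use that almost every point of $\Omega$ is CF-normal, which is the ergodic theorem for $T$ applied to the countably many cylinders \cite[Chapter 3]{EW}.

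\section{Matrices and tails}\label{sec:tails}

Throughout this section, $x,y\in\Omega$ satisfy $y=Mx$ for some matrix $M$. This hypothesis is symmetric in $x$ and $y$, and normality plays no role. Constants may depend on $x$ and $M$.

\begin{lem}\label{lem:match}
There is a constant $K\ge1$ with the following property. For every $m\ge0$ there exist $n\ge0$ and a matrix $B$, with entries at most $K^2$ in absolute value, such that
\begin{equation}\label{eq:partners}
\frac1K\le\frac{q_n(x)}{q_m(y)}\le K
\end{equation}
and $T^my=B(T^nx)$.
\end{lem}

\begin{proof}
Let $M'=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ be the adjugate of $M$, so that $x=M'y$. Put
\[
C=\max\left\{|\gamma|+|\delta|,\ \frac{|\det M'|}{|\gamma y+\delta|}\right\}\ge 1,\qquad K=2C.
\]
Fix $m$, and let $H=q_m(y)$ and $A=M'P_m(y)$. By \eqref{eq:tail} we have $x=A(T^my)$.

By \eqref{eq:approx} and \eqref{eq:growth}, each column $(p,q)$ of $P_m(y)$ satisfies $0\le p,q\le H$ and $|qy-p|\le1/H$. The corresponding column $(u,v)=(\alpha p+\beta q,\gamma p+\delta q)$ of $A$ therefore satisfies
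\[
|v|\le CH,\qquad |vx-u|=\frac{|\det M'|}{|\gamma y+\delta|}\,|qy-p|\le\frac CH.
\]
Write $p_j/q_j$ for the convergents of $x$. Using \eqref{eq:approx} again, we get
\begin{equation}\label{eq:key}
|q_ju-p_jv|=|v(q_jx-p_j)-q_j(vx-u)|\le C\left(\frac{H}{q_{j+1}}+\frac{q_j}{H}\right)
\end{equation}
for all $j\ge-1$ and both columns $(u,v)$ of $A$.

Choose $n\ge0$ with $q_n\le KH<q_{n+1}$. Since $\det A\ne0$, the integer $q_nu-p_nv$ is non-zero for at least one column of $A$. So \eqref{eq:key} gives $1\le \frac12+Cq_n/H$, that is, $q_n\ge H/K$. This proves \eqref{eq:partners}.

For $j\in\{n-1,n\}$ we now have $q_j\le KH$ and $q_{j+1}\ge H/K$, so the right side of \eqref{eq:key} is at most $2CK=K^2$. For these two values of $j$, the integers $q_ju-p_jv$ are, up to sign, the four entries of the matrix
\[
P_n(x)^{-1}A=\pm\begin{pmatrix}q_n&-p_n\\-q_{n-1}&p_{n-1}\end{pmatrix}A.
\]
This matrix sends $T^my$ to $P_n(x)^{-1}x=T^nx$. Take $B$ to be its adjugate.
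\end{proof}

\begin{lem}\label{lem:compare}
There are a positive integer $L$ and a finite set $\mathcal{M}$ of matrices such that, for every function $g:\mathbb{R}\setminus\mathbb{Q}\to[0,\infty)$ and every $N\ge1$,
\[
\sum_{0\le m<N}g(T^my)\le L\sum_{B\in\mathcal{M}}\ \sum_{0\le n<L(N+L)}g\big(B(T^nx)\big).
\]
\end{lem}

\begin{proof}
Take $K$ so large that Lemma \ref{lem:match} holds both as stated and with $x$ and $y$ exchanged. Let $\mathcal{M}$ be the set of all matrices with entries at most $K^2$ in absolute value. Call an index $m\ge0$ of $y$ and an index $n\ge0$ of $x$ \emph{partners} if they satisfy \eqref{eq:partners}. Every index, of either number, has at least one partner. By \eqref{eq:growth}, there is an $L$ such that $q_{j+L}>K^2q_j$ for all $j\ge0$ and for both numbers. Hence every index has at most $L$ partners.

Suppose $m$ and $n$ are partners. Each index $i\le n$ of $x$ has a partner $j$, and
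\[
q_j(y)\le Kq_i(x)\le Kq_n(x)\le K^2q_m(y),
\]
which forces $j<m+L$. Each such $j$ serves at most $L$ of the $n+1$ values of $i$. Thus $n<L(m+L)$.

Now use Lemma \ref{lem:match} to write each $T^my$ with $m<N$ as $B(T^nx)$, where $B\in\mathcal{M}$ and $n$ is a partner of $m$. Every $n$ that occurs is less than $L(N+L)$ and occurs at most $L$ times. As $g\ge0$, the inequality follows.
\end{proof}

\section{Normality and locally constant functions}\label{sec:functions}

We give $\Omega$ and $\mathbb{R}\setminus\mathbb{Q}$ the topology inherited from $\mathbb{R}$. A cylinder is the set of irrationals in an interval with rational endpoints, so it is open, and the cylinders containing a given point shrink to that point. The next lemma is standard.

\begin{lem}\label{lem:functions}
If $x\in\Omega$ is CF-normal and $h:\Omega\to[0,1]$ is locally constant, then
\[
\lim_{N\to\infty}\frac1N\sum_{0\le n<N}h(T^nx)=\int_\Omega h\,d\mu.
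\]
\end{lem}

\begin{proof}
Any two cylinders are nested or disjoint, so the maximal cylinders on which $h$ is constant form a countable partition of $\Omega$. Given $\epsilon>0$, let $E$ be a finite union of them with $\mu(E)>1-\epsilon$. Then
\[
h\cdot1_E\le h\le h\cdot 1_E+1-1_E.
\]
The two outer functions are finite linear combinations of $1$ and indicators of cylinders. By CF-normality, their averages along the orbit of $x$ tend to their integrals. These integrals differ by less than $\epsilon$, and $\int h\,d\mu$ lies between them. Let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $x$ be CF-normal and let $y=Mx$. Both numbers are irrational. Replacing them by their fractional parts only multiplies $M$ on each side by an integer translation matrix, so we may assume that $x,y\in\Omega$. Let $L$ and $\mathcal{M}$ be as in Lemma \ref{lem:compare}.

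Fix a string $s$. For $k\ge1$ and $t\in\Omega$, define
\[
g_k(t)=\bigg|\frac1k\sum_{0\le j<k}1_{C_s}(T^jt)-\mu(C_s)\bigg|,
\]
and set $g_k(t)=0$ for irrational $t\notin\Omega$. We must show that $g_N(y)\to0$ as $N\to\infty$.

On $\Omega$ the function $g_k$ depends on only finitely many digits. It is therefore a locally constant function from $\mathbb{R}\setminus\mathbb{Q}$ to $[0,1]$, and so is $t\mapsto g_k(Bt)$ for every matrix $B$.

Replacing $T^m$ by $T^{m+j}$ changes the sum $\sum_{0\le m<N}1_{C_s}(T^my)$ by at most $j$. Averaging over $0\le j<k$ and using the triangle inequality, we obtain
\[
g_N(y)\le\frac kN+\frac1N\sum_{0\le m<N}g_k(T^my).
\]
Keep $k$ fixed. Bound the last sum by Lemma \ref{lem:compare}, and then apply Lemma \ref{lem:functions} to each function $t\mapsto g_k(Bt)$. This gives
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}g_N(y)\le L^2\sum_{B\in\mathcal{M}}\int_\Omega g_k(Bt)\,d\mu(t).
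\end{equation}

Finally let $k\to\infty$, noting that $L$ and $\mathcal{M}$ do not depend on $k$. Almost every number is CF-normal, so $g_k(t)\to0$ for almost every real $t$. The preimage of a null set under a matrix is null, so $g_k(Bt)\to0$ for $\mu$-almost every $t$ as well. By bounded convergence, each of the finitely many integrals in \eqref{eq:final} tends to $0$. Hence $g_N(y)\to0$. Since $s$ was arbitrary, $y$ is CF-normal. \qed

\begin{rem}
Airey and Mance \cite{AM} pointed out that, for continued fractions, upper bounds on the frequencies of individual cylinders do not imply normality unless one also rules out an escape of mass to large digits. No separate argument for this is needed above. Lemma \ref{lem:compare} holds for every non-negative function, so it controls infinitely many cylinders at once.
\end{rem}

\section{Further questions}

Two questions are raised at the end of \cite{Vandehey}, and our argument settles neither. The first is whether $qx+r$ is CF-normal when $x$ is CF-normal and $q,r$ are quadratic irrationals. Lemma \ref{lem:match} relies on integrality twice: a non-zero integer has absolute value at least $1$, and there are only finitely many integer matrices of bounded size. Both statements fail for the integers of a real quadratic field.

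The second, which goes back to Mend\`es France, is whether rational multiplication and addition preserve the property that every single digit has the correct frequency. Lemma \ref{lem:compare} still applies there, but the passage to \eqref{eq:final} uses the frequencies of arbitrarily long strings in $x$.

\begin{thebibliography}{99}

\bibitem{AM} D. Airey and B. Mance, \emph{Hotspot lemmas for non-compact spaces}, arXiv:1912.10265 (2019).

\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics, vol.~193, Cambridge University Press, 2012.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic theory with a view towards number theory}, Graduate Texts in Mathematics, vol.~259, Springer, 2011.

\bibitem{LagariasShallit} J. C. Lagarias and J. O. Shallit, \emph{Linear fractional transformations of continued fractions with bounded partial quotients}, J. Th\'eor. Nombres Bordeaux \textbf{9} (1997), 267--279.

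\bibitem{LS} P. Liardet and P. Stambul, \emph{Algebraic computations with continued fractions}, J. Number Theory \textbf{73} (1998), 92--121.

\bibitem{MS} N. G. Moshchevitin and I. D. Shkredov, \emph{On the Pyatetski\u\i-Shapiro criterion of normality}, Mat. Zametki \textbf{73} (2003), 577--589.

\bibitem{PS} I. I. Pyatetski\u\i-Shapiro, \emph{On the laws of distribution of the fractional parts of an exponential function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 47--52.

\bibitem{Raney} G. N. Raney, \emph{On continued fractions and finite automata}, Math. Ann. \textbf{206} (1973), 265--283.

\bibitem{Vandehey} J. Vandehey, \emph{Non-trivial matrix actions preserve normality for continued fractions}, Compos. Math. \textbf{153} (2017), 274--293; arXiv:1504.05121.

\bibitem{Wall} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\end{thebibliography}

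\end{document}
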